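\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z_0}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\bL}{\mathbb L}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\D}{\slashed D}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\bd}{\mathbf d}
\newcommand{\err}{\mathfrak e}
\newcommand{\SRe}{S^{\mathrm{Re}}}
\newcommand{\SIm}{S^{\mathrm{Im}}}
\DeclareMathOperator{\diag}{diag}

\title{A Short Construction of Concentrating Local Solutions\\ of the Two-Spinor Seiberg-Witten Equations}
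\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parker proved that a regular $\Z_2$-harmonic spinor on a closed 3-manifold is approximated near its singular set by concentrating solutions of the two-spinor Seiberg-Witten equations. This article gives a short proof of that theorem and of its convergence estimates. Instead of posing a boundary value problem on a tube, we solve the equations on the whole manifold and leave the background connection free outside the tube. The linear theory then reduces to a Poincar\'e inequality on a disk, which is proved by integration by parts. The resulting solutions have no auxiliary $0$-form component.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moduli spaces of solutions to generalized Seiberg-Witten equations need not be compact. Taubes \cite{TaubesPSL} and Haydys-Walpuski \cite{HW} showed that diverging sequences have renormalized limits. For two spinors, the limit is a harmonic spinor defined up to sign away from a singular set. The gluing problem asks whether this process can be reversed. Doan-Walpuski \cite{DW} treated the case of an empty singular set. For a non-empty one, Parker \cite{PGluing} solved the problem under genericity assumptions, starting from the local model solutions that he constructed in \cite{P}.

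The construction in \cite{P}, which is the only one we know of, rests on a long analysis of a degenerating boundary value problem. The purpose of this article is to obtain the model solutions without that analysis.

\subsection{Main Results}

Let $(Y,g_0)$ be a closed, connected, oriented Riemannian 3-manifold, $S_0$ the spinor bundle of a spin structure, and $E$ an $SU(2)$-bundle with connection $B_0$. For a Hermitian line bundle $\mathcal L$, put $S=S_0\otimes\mathcal L$. The {\bf two-spinor Seiberg-Witten equations} for $\Psi\in\Gamma(S\otimes E)$ and a unitary connection $A$ on $\mathcal L$ are
\begin{equation}\label{SW}
\D_A\Psi=0,\qquad \star F_A+\tfrac12\mu(\Psi,\Psi)=0,\qquad\text{where}\quad
\mu(\ph,\Psi)=\sum_{j=1}^3\langle i\gamma(e^j)\Psi,\ph\rangle\, ie^j .
\end{equation}
Here $\gamma$ is Clifford multiplication, $e^j$ is an orthonormal coframe, and inner products are real.

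Let $\cZ\subset Y$ be closed and non-empty, and let $\ell\to Y-\cZ$ be a Euclidean line bundle with flat connection $A_0$. The quaternionic structures of $S_0$ and $E$ define a real structure on $S_0\otimes_\C E$, so that
\[
S_0\otimes_\C E\otimes_\R\ell=\SRe\oplus\SIm,\qquad \SIm=i\SRe .
\]
A {\bf $\Z_2$-harmonic spinor} $(\cZ,A_0,\Phi_0)$ is given by a section $\Phi_0$ of $\SRe$ such that $\D_{A_0}\Phi_0=0$, $\nabla_{A_0}\Phi_0\in L^2$, $\|\Phi_0\|_{L^2}=1$, and $|\Phi_0|$ extends continuously by zero over $\cZ$. A trivialization of $E$ identifies $\SRe$ with $S_0\otimes_\R\ell$ and turns $B_0$ into a zeroth order perturbation. Write $r=\operatorname{dist}(-,\cZ)$ and $N_a=\{r\le a\}$.

\begin{defn}
A $\Z_2$-harmonic spinor is {\bf non-degenerate} if $\cZ$ is a smooth embedded link and $|\Phi_0|\ge c\,r^{1/2}$ for some $c>0$.
\end{defn}

These are Assumptions 1 and 2 of \cite{P}. A \emph{regular} spinor in the sense of \cite{P} is also isolated, which will not be needed. The main result is \cite[Theorem 1.2]{P}.

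\begin{thm}\label{main}
Let $(\cZ,A_0,\Phi_0)$ be a non-degenerate $\Z_2$-harmonic spinor, and orient $\cZ$. There are a $\mathrm{Spin}^c$ structure $S=S_0\otimes\mathcal L$ on $Y$ and an $\e_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] $S|_{Y-\cZ}\cong S_0\otimes_\R\ell$ and $c_1(\det S)=-\mathrm{PD}[\cZ]$. In particular, $\Phi_0$ is a section of the real rank 4 subbundle $\SRe$ of $(S\otimes E)|_{Y-\cZ}$.
\item[(ii)] For $\e\in(0,\e_0)$ and $\lambda=\frac12\e^{1/2}$, there is a smooth pair $(\Phi_\e,A_\e)$ on $N_\lambda$ which solves
\[
\D_{A_\e}\Phi_\e=0,\qquad \star F_{A_\e}+\tfrac12\e^{-2}\mu(\Phi_\e,\Phi_\e)=0
\]
with respect to $(g_0,B_0)$.
\item[(iii)] Splicing $\Phi_\e/\e$ to $\Phi_0/\e$ with a cut-off function gives a smooth section of $S\otimes E$ on $Y$ which equals $\Phi_0/\e$ outside $N_{\lambda/2}$ and has $L^2$ norm $1/\e+O(1)$.
\end{enumerate}
\end{thm}

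The next statement makes precise how these solutions concentrate and converge. It uses the de-singularized configuration of Section \ref{desing} and the weighted norms $H^1_\nu$ of \eqref{norm}.

\begin{cor}\label{conv}
Put $(\ph_\e,a_\e)=(\Phi_\e/\e,A_\e)-(\Phi_0/\e,A_0)$, and fix $c_0,\gamma'>0$ and $\nu\in[0,\frac12]$. The following hold with $C,c>0$ independent of $\e$.
\begin{enumerate}
\item[(i)] Where $c_0\e^{2/3}\le r\le\lambda$, one has $|(\ph_\e^{\mathrm{Im}},a_\e)|\le C\e^{-2/3}\exp(-c\,r^{3/2}/\e)$.
\item[(ii)] The pair $(\Phi_\e/\e,A_\e)$ differs from the de-singularized configuration by at most $C\e^{2\nu/3-1/12-\gamma'}$ in $H^1_\nu(N_\lambda)$. On $K_\e=\{\e^{2/3}|\log\e|\le r\le\lambda\}$,
\[
\|r^\nu\ph_\e\|_{L^{1,2}(K_\e)}\le C\e^{2\nu/3-1/12-\gamma'}.
\]
\item[(iii)] $\|F_{A_\e}\|_{L^2(N_\lambda)}\ge c\,\e^{-2/3}$.
\end{enumerate}
\end{cor}

The method also controls the linearization at the spliced solutions.

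\begin{thm}\label{lin}
Let $\chi:Y\to[0,1]$ be smooth and equal to $1$ on $N_{\lambda/2}$, and let $L_\e$ be the extended gauge-fixed linearization at $(\Phi_0/\e,A_0)+\chi(\ph_\e,a_\e)$. Then $L_\e:L^{1,2}(N_{2\lambda})\to L^2(N_{2\lambda})$ has a right inverse $P_\e$ such that, for $\nu,\gamma'$ as above,
\[
\|P_\e f\|_{H^1_\nu}\le C\e^{-1/12-\gamma'}\|(r+\e^{2/3})^\nu f\|_{L^2}.
\]
\end{thm}

\begin{rem}
The solutions built in \cite{P} satisfy the extended equations \eqref{ext}, which contain an auxiliary $0$-form. Here that form vanishes. The error $O(1)$ in Theorem \ref{main}(iii) and the prefactor in Corollary \ref{conv}(i) are also smaller than those in \cite{P}. The exponent in Corollary \ref{conv}(ii) is the exponent $\frac1{12}-\gamma^{\mathrm{in}}$ of \cite[Theorem 7.1]{P}, written out. In \cite[Corollary 1.3(ii)]{P} the set $K_\e$ may reach $r=c_0\e^{2/3}$. The bound must then be read as in the first sentence of (ii), because the de-singularization alone contributes a term of order $\e^{2(\nu-1)/3}$ there.
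\end{rem}

\begin{rem}
Theorem \ref{lin} says that $L_\e$ is invertible on the kernel of the projection $1-P_\e L_\e$, with the bound of \cite[Theorem 1.4]{P}. This side condition is not the boundary condition of \cite{P}, about which nothing is claimed here. Unlike the proof in \cite{P}, ours uses the hypothesis that $Y$ is closed.
\end{rem}

\subsection{Motivation for Approach}

\noindent{\it 1.2.1. The Degenerating Linearization.} Parker places a two-dimensional solution on each disk normal to $\cZ$ and corrects the resulting error with the implicit function theorem. On each disk the linearization has a slowly decaying kernel. To obtain an invertible operator on the tube, he determines the asymptotics of this kernel, and imposes twisted Atiyah-Patodi-Singer conditions together with about $\e^{-1/2}$ orthogonality constraints. This occupies Sections 5--7 and Appendix II of \cite{P}.

\medskip
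\noindent{\it 1.2.2. The Present Approach.} Existence requires only a right inverse, and a right inverse follows from a lower bound for the adjoint. Since nothing is prescribed outside the tube, we take the connection on $E$ there as an additional unknown. The lower bound then reduces to one for sections with \emph{compact support} in a normal disk. The kernel contains no such sections and never has to be identified. On the disk the operator splits as $\Theta\oplus\Theta^*$. The summand $\Theta^*$ has a positive Weitzenb\"ock formula, and $\Theta$ is controlled by a single gauge-invariant function, the linearized determinant of the spinor. Finally, because the equations are solved on a closed manifold, the auxiliary $0$-form vanishes.

\medskip
\noindent{\it 1.2.3. Relation to Earlier Work.} The scheme of de-singularizing and then correcting, the weighted norms, the separation of the tangential derivative, and the use of the Weitzenb\"ock formula and of the complex gauge action all come from \cite{P}. The two-dimensional solution is adapted there from Mazzeo-Swoboda-Weiss-Witt \cite{MSWW}. Solving an equation by estimating its adjoint is H\"ormander's method \cite{Hormander}, and was used in gluing by Taubes \cite{TaubesYM}. Varying the background connection is familiar from transversality arguments, as in \cite{DWExistence}. The block form \eqref{block} and the positivity of $\Theta\Theta^*$ are modeled on the corresponding facts for ordinary vortices \cite{TaubesGr}. The exponential decay combines an observation of \cite{PDirac} about the quadratic term with Agmon's weights \cite{Agmon}.

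Apart from standard elliptic theory, the only result quoted without proof is the existence of one solution of an ODE, Proposition \ref{painleve}.

\subsection{Outline}

Section 2 collects algebraic facts and the Weitzenb\"ock inequality. Section 3 constructs $S$ and finds the leading term of $\Phi_0$, and Section 4 builds the approximate solution. Section 5 proves the estimate on a disk, from which Section 6 deduces a right inverse on $Y$. Section 7 proves the main results, except for the exponential decay, which is in the Appendix.

\section{The Linearized Equations}

Throughout, $\|\cdot\|$ is the $L^2$ norm and $\e$ is sufficiently small. The symbols $\lesssim$, $\simeq$, $O(\cdot)$ hide constants independent of $\e$, and the constant $c>0$ may decrease from line to line. We write $\chi_a$ for a smooth function of $r$ with values in $[0,1]$ which equals $1$ on $N_a$, is supported in the interior of $N_{2a}$, and has $|d\chi_a|\lesssim1/a$.

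\subsection{Linear Algebra}

In suitable unitary frames a spinor is a complex $2\times2$ matrix with columns indexed by $E$, and $\gamma(e^j)$ is left multiplication by
\begin{equation}\label{gammas}
\gamma_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\gamma_3=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\end{equation}
Thus $\mu(\Psi,\Psi)=0$ exactly when $\Psi\Psi^*$ is scalar, that is, when $\Psi$ is a multiple of a unitary matrix. The splitting $\SRe\oplus\SIm$ is orthogonal, parallel for $A_0$, and preserved by each $\gamma(e^j)$. Hence $\mu$ vanishes on both summands.

For $a=(a_0,a_1)\in(\Omega^0\oplus\Omega^1)(i\R)$ and $b\in\Omega^1(\mathfrak{su}(E))$, set
\[
\gamma(a)=a_0+\gamma(a_1),\qquad T_\Psi a=\gamma(a)\Psi,\qquad T'_\Psi b=\gamma(b)\Psi .
\]
Then $|T_\Psi a|=|a||\Psi|$, and the 1-form part of $T_\Psi^*\ph$ is $\mu(\ph,\Psi)$.

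\begin{lm}\label{span}
If $\mu(\Psi,\Psi)=0$, then $|\Psi||\ph|\lesssim|T_\Psi^*\ph|+|T_\Psi'^*\ph|$ for every spinor $\ph$.
\end{lm}
\begin{proof}
After scaling and changing the frame of $E$, we may assume that $\Psi$ is the identity matrix. Let $\mathbb H$ be the real span of $1,\gamma_1,\gamma_2,\gamma_3$. The image of $T_\Psi$ is $i\mathbb H$. The image of $T'_\Psi$ is spanned by the products $\gamma_j\gamma_k$, so it is $\mathbb H$. Together they span all matrices.
\end{proof}

\subsection{The Weitzenb\"ock Formula}

The {\bf extended equations} contain an additional unknown $a_0\in\Omega^0(i\R)$:
\begin{equation}\label{ext}
\D_A\Psi+a_0\Psi=0,\qquad \star F_A-da_0+\tfrac12\mu(\Psi,\Psi)=0 .
\end{equation}

\begin{lm}\label{a0}
For any $SU(2)$-connection on $E$, a smooth solution of \eqref{ext} on all of $Y$ with $\Psi\not\equiv0$ has $a_0=0$.
\end{lm}
\begin{proof}
The first equation gives $\frac12d^*\mu(\Psi,\Psi)=-i\langle i\D_A\Psi,\Psi\rangle=-|\Psi|^2a_0$. Applying $d^*$ to the second gives $d^*da_0+|\Psi|^2a_0=0$. Pair this with $a_0$ and integrate.
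\end{proof}

Put $\bd a=(-d^*a_1,\star da_1-da_0)$, so that $\bd^2$ is the Hodge Laplacian. The {\bf extended gauge-fixed linearization} at $(\Psi,A)$ is the formally self-adjoint elliptic operator
\[
Lu=(\D_A\ph,\bd a)+Vu,\qquad Vu=(T_\Psi a,T_\Psi^*\ph),\qquad u=(\ph,a).
\]

\begin{lm}\label{weitz}
Suppose that $1+|F_A|\lesssim w^2$ and $|\nabla_A\Psi|\lesssim w|\Psi|$ on an open set, for a positive function $w$. Then every $u$ compactly supported in this set satisfies
\[
\|\nabla_Au\|+\|Vu\|\lesssim\|Lu\|+\|wu\| .
\]
\end{lm}
\begin{proof}
Integration by parts gives
\[
\|Lu\|^2=\|\D_A\ph\|^2+\|\bd a\|^2+\|Vu\|^2+2\langle\ph,\D_A(T_\Psi a)+T_\Psi\bd a\rangle_{L^2}.
\]
By \eqref{gammas},
\begin{equation}\label{dclifford}
\gamma(\bd a)=-\textstyle\sum_j\gamma_j\gamma(\nabla_ja),
\end{equation}
so the derivatives of $a$ cancel in the last term. That term is therefore bounded by a multiple of $\int|\ph||a||\nabla_A\Psi|\lesssim\|wu\|\|Vu\|$. By the Lichnerowicz and Bochner formulas, the first two terms sum to at least $\|\nabla_Au\|^2-C\|wu\|^2$.
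\end{proof}

\section{The Singular Dirac Operator}

Near each component of $\cZ$, the normal exponential map gives oriented coordinates $(t,x,y)$, with $t$ the oriented arclength. Put $z=x+iy=re^{i\theta}$. Choose a smooth orthonormal frame $(e_1,e_2,e_3)=(\del_t,\del_x,\del_y)+O(r)$. All local constructions are made on every component.

\subsection{Reconstructing the $\mathrm{Spin}^c$ Structure}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The holonomy of $A_0$ around each meridian is $-1$. Otherwise $\ell$ would extend over that component, and the bounded section $\Phi_0$ would solve the Dirac equation weakly across it. It would then be smooth and vanish on that component, hence be $O(r)$, contrary to non-degeneracy.

A flat line bundle is determined by its holonomy. So on the punctured tube $\ell\otimes\C$ has a unit frame in which $A_0$ is $d+\frac i2d\theta+i\vartheta\,dt$ for a constant $\vartheta$. Define $\mathcal L$ by extending this frame across $\cZ$. The parallel unit section of $\ell^2$ is a nowhere vanishing section of $\det S=\mathcal L^2$ on $Y-\cZ$. In the squared frame it is a constant multiple of $e^{-i\theta-2i\vartheta t}$, which has degree $-1$ on each meridian. Hence $c_1(\det S)=-\mathrm{PD}[\cZ]$.
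\end{proof}

\subsection{Local Forms}

A solid torus has no second cohomology, so $S$ and $E$ have unitary frames on the tube in which \eqref{gammas} holds. There we identify a connection $A$ with the 1-form $A-A_0+\frac i2d\theta$. Thus $A_0=\frac i2d\theta$, and smooth connections are smooth forms. Put $\del=\del_x-i\del_y$ and $\db=\del_x+i\del_y$, without the usual factor $\frac12$. If $A$ has no $dt$ component, then
\begin{equation}\label{Dlocal}
\D_A=\begin{pmatrix}i\del_t&-\del_A\\ \db_A&-i\del_t\end{pmatrix}+O(r)\,(d+A)+O(1),
\end{equation}
where the coefficients $O(r)$ and $O(1)$ are smooth across $\cZ$ and independent of $A$.

The next lemma is a weak form of the expansion given by the edge calculus \cite{Mazzeo}. It is all that we need, and it has a direct proof.

\begin{lm}\label{leading}
For a suitable frame of $E$, there is a smooth function $k(t)>0$ such that near $\cZ$
\[
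|\Phi_0-\Phi_\circ|\lesssim r^{3/2}|\log r|,\qquad |\nabla_{A_0}\Phi_0|\lesssim r^{-1/2},
\qquad\text{where}\quad \Phi_\circ=k(t)\,r^{1/2}\diag(1,e^{-i\theta}).
\]
\end{lm}
\begin{proof}
Write $\nabla=d+\frac i2d\theta$ and $\Phi^{(n)}=\del_t^n\Phi_0$. Since $\del_\theta+\frac i2$ has spectrum $i(\Z+\frac12)$, we have $\|\phi/r\|\le2\|\nabla\phi\|$ on each normal disk. Sections with $\nabla\phi\in L^2$ can therefore be approximated by sections vanishing near $\cZ$. If they also vanish near the outer boundary of the tube, the Lichnerowicz formula gives $\|\nabla\phi\|\lesssim\|\D_{A_0}\phi\|+\|\phi\|$. Apply this to difference quotients in $t$, after a radial cut-off. By \eqref{Dlocal} and induction, $\nabla\Phi^{(n)}\in L^2$ near $\cZ$ for all $n$. By the Sobolev inequality in $t$, the $L^2$ norms of $\Phi^{(n)}/r$ on the normal disks are then bounded.

The tuple $(\Phi^{(0)},\dots,\Phi^{(n)})$ solves a triangular elliptic system. Rescaled interior estimates on the ball $B$ of radius $r/2$ about a point give, at that point,
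\begin{equation}\label{interior}
|\Phi^{(n)}|+r|\nabla\Phi^{(n)}|\lesssim r^{-3/2}\sum_{j\le n}\|\Phi^{(j)}\|_{L^2(B)}\lesssim1 .
\end{equation}
Write $\Phi_0=r^{1/2}\diag(1,e^{-i\theta})G$, and let $G_\pm$ be the rows of $G$. We have $\db_{A_0}r^{1/2}=0$ and $\del_{A_0}(r^{1/2}e^{-i\theta})=0$. So the Dirac equation, differentiated $n$ times in $t$, gives
\begin{equation}\label{CR}
|\db\,\del_t^nG_+|+|\del\,\del_t^nG_-|\lesssim r^{-1/2}\sum_{j\le n+1}\big(|\Phi^{(j)}|+r|\nabla\Phi^{(j)}|\big).
\end{equation}
By \eqref{interior}, both $\del_t^nG$ and the right side are $O(r^{-1/2})$. The Cauchy-Pompeiu formula thus holds on each normal disk with no contribution from the origin, and shows that $\del_t^nG$ is bounded. Hence $\Phi^{(n)}=O(r^{1/2})$, which improves \eqref{interior} to $O(r^{1/2})$. Now the right side of \eqref{CR} is bounded, and the same formula gives
\[
|\del_t^nG(t,z)-\del_t^nG(t,0)|\lesssim r|\log r| .
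\]
In particular $G(t,0)$ is smooth. Since $\mu(\Phi_0,\Phi_0)=0$, it is $k(t)$ times a unitary matrix, with $k>0$ by non-degeneracy. Absorb the unitary matrix into the frame of $E$.
\end{proof}

\section{De-Singularized Configurations}\label{desing}

\subsection{Dimensional Reduction}

\begin{prop}[{\cite[Section 3]{MSWW}}]\label{painleve}
The equation $h''+h'/\rho=\rho\sinh2h$ has a positive solution on $(0,\infty)$ such that $h+\frac12\log\rho$ is bounded as $\rho\to0$, and $h=O(\exp(-c\rho^{3/2}))$ as $\rho\to\infty$.
\end{prop}

This is the function $h_t$ of \cite{MSWW} for $8t^2=1$. With $\rho=|z|$, the function $H=h+\frac12\log\rho$ satisfies
\begin{equation}\label{Heq}
\Delta H=\tfrac12\big(e^{2H}-\rho^2e^{-2H}\big),\qquad \Delta=\del_x^2+\del_y^2 .
\end{equation}
By elliptic regularity $H$ is smooth on $\C$, and the derivatives of $h$ also decay exponentially. Define
\[
\widehat\Psi=\diag(e^H,e^{-H}\bar z)=\rho^{1/2}\diag(e^h,e^{-h-i\theta}),\qquad
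\widehat A=i(H_xdy-H_ydx)=i(\tfrac12+\rho h')\,d\theta .
\]
Then $\db_{\widehat A}=\db-\db H$, $\del_{\widehat A}=\del+\del H$ and $F_{\widehat A}=i\Delta H\,dx\wedge dy$. By \eqref{Heq}, the pair $(\widehat\Psi,\widehat A)$ is a smooth $t$-independent solution of \eqref{SW} on Euclidean $\R\times\C$. It satisfies $|\widehat\Psi|\simeq(1+\rho)^{1/2}$ and $|\widehat A|\lesssim(1+\rho)^{-1}$, and each derivative improves these upper bounds by a factor $(1+\rho)^{-1}$.

\subsection{De-Singularization on $Y$}

From now on we use the notation
\[
\Psi_0=\Phi_0/\e,\quad \delta=\e^{2/3},\quad \Lambda=|\log\e|,\quad
r_\delta=r+\delta,\quad m=r_\delta^{1/2}/\e,\quad \tau=r^{3/2}/\e .
\]
Note that $r_\delta m\ge1$, and that $m\simeq\e^{-3/4}$ where $r\simeq\lambda$. Let $\delta_t=(\e/k(t))^{2/3}\simeq\delta$. On the tube, let $\Psi^h=\delta_t^{-1}\widehat\Psi(z/\delta_t)$, and let $A^h$ be the pullback of $\widehat A$ by $z/\delta_t$. This pair solves the two-dimensional equations on each normal disk. Since $\del_t\log\delta_t$ is bounded,
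\begin{equation}\label{hbounds}
|\Psi^h|\simeq m,\qquad |\del_t\Psi^h|+r_\delta|d\Psi^h|\lesssim m,\qquad
|A^h|+|\del_tA^h|+r_\delta|dA^h|\lesssim r_\delta^{-1}.
\end{equation}
The remainder $\Xi=(\Phi_0-\Phi_\circ)/\e$ satisfies $|\Xi|\lesssim\Lambda r_\delta m$ by Lemma \ref{leading}.

Fix a small $r_0>0$. The {\bf de-singularized configuration} is defined on $N_{r_0}$ by
\[
(\Psi,A)=\big(\Psi^h+(1-\chi_\delta)\Xi,\ A^h\big).
\]
For $r\ge2\delta$ this equals $(\Psi_0,A_0)+(\Psi^h-\Phi_\circ/\e,\,A^h-A_0)$. Multiplying the second summand by $\chi_{r_0}$ extends $(\Psi,A)$ to a smooth configuration on $Y$. The decay of $h$ gives, for any fixed $c_0>0$,
\begin{equation}\label{close}
|\Psi-\Psi_0|\lesssim\delta^{-1}e^{-c\tau}\ \text{ on }Y,\qquad
|A-A_0|\lesssim\delta^{-1}e^{-c\tau}\ \text{ for }r\ge c_0\delta .
\end{equation}
For $r\ge2\delta$, the first derivatives of both differences are $O(\delta^{-2}e^{-c\tau})$. Moreover, on all of $Y$,
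\begin{equation}\label{bounds}
|\Psi|\simeq m,\qquad |\nabla_A\Psi|\lesssim m/r_\delta,\qquad |F_A|\lesssim r_\delta^{-2}.
\end{equation}
On $N_{8\lambda}$ this follows from \eqref{hbounds} and Lemma \ref{leading}, because $\Lambda r_\delta\to0$ there. Elsewhere it follows from the same bounds for $(\Psi_0,A_0)$, to which $(\Psi,A)$ is exponentially close.

\subsection{Calculation of Error}

\begin{lm}\label{error}
The error $\err=\big(\D_A\Psi,\ \star F_A+\frac12\mu(\Psi,\Psi)\big)$ satisfies $|\err|\lesssim\delta^{-2}e^{-c\tau}$ and $\|\err\|\lesssim\Lambda^4$.
\end{lm}
\begin{proof}
First work on $N_{8\lambda}$. The two-dimensional Dirac operators of $A^h$ and $A_0$ annihilate $\Psi^h$ and $\Phi_\circ$ respectively. By \eqref{Dlocal}, both $\D_A\Psi^h$ and $\D_{A_0}\Xi=-\D_{A_0}\Phi_\circ/\e$ are therefore $O(m)$. Hence
\[
|\D_A\Psi|\lesssim m+|\Xi|/r_\delta\lesssim\Lambda m .
\]
Similarly, the two-dimensional curvature equation gives
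\[
|\star F_A+\tfrac12\mu(\Psi,\Psi)|\lesssim r|F_A|+|\del_tA^h|+m|\Xi|\lesssim\Lambda r_\delta m^2 .
\]
So $|\err|\lesssim\Lambda r_\delta m^2=\Lambda r_\delta^2/\delta^3$. This is $O(\Lambda^3/\delta)$ on $N_{\Lambda\delta}$, a set of volume $O(\Lambda^2\delta^2)$.

The pair $(\Psi_0,A_0)$ solves \eqref{SW}. So \eqref{close} and the derivative bounds after it give $|\err|\lesssim\delta^{-2}e^{-c\tau}$ for $r\ge2\delta$. For $r\le2\delta$ this bound follows from the previous paragraph. Outside $N_{\Lambda\delta}$ we have $\tau\ge\Lambda^{3/2}$, so $\err$ is smaller there than any power of $\e$.
\end{proof}

\section{The Normal Operator}

This section studies the linearization at $(\widehat\Psi,\widehat A)$. All norms are Euclidean, and $A$ stands for $\widehat A$.

\subsection{The Holomorphic Interpretation}

Give $\C^2$ the connection $A\oplus(-A)$, whose determinant is the trivial connection. The section $\psi=(e^H,e^{-H}z)$ satisfies
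\begin{equation}\label{psi}
\db_A\psi=0,\qquad \Delta H=\tfrac12(|\psi_1|^2-|\psi_2|^2),\qquad
|\psi|\simeq(1+\rho)^{1/2},\qquad|\nabla_A\psi|\lesssim1 .
\end{equation}
Write $\psi^*p=\bar\psi_1p_1+\bar\psi_2p_2$. Introduce isometric coordinates $p,\xi\in\C^2$ and $\omega,\zeta\in\C$ for $u=(\ph,a)$ by
\[
\ph=\begin{pmatrix}p_1&\bar\xi_2\\ \xi_1&-\bar p_2\end{pmatrix},\qquad
\gamma(a)=\begin{pmatrix}\zeta&\bar\omega\\ \omega&-\bar\zeta\end{pmatrix}.
\]
Then $T_{\widehat\Psi}a$ has coordinates $(p,\xi)=(\zeta\psi,\omega\psi)$, and so $T_{\widehat\Psi}^*\ph$ has coordinates $(\zeta,\omega)=(\psi^*p,\psi^*\xi)$. The Dirac operator acts on the column $(p,\xi)$ by the matrix in \eqref{Dlocal}. By \eqref{dclifford}, $\bd$ acts on the column $(\zeta,\omega)$ by minus that matrix, with trivial connection. With the variables grouped as $(p,\omega)$ and $(\xi,\zeta)$, the linearization is therefore
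\begin{equation}\label{block}
\sigma\del_t+\cN,\qquad \sigma=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\cN=\begin{pmatrix}0&\Theta^*\\ \Theta&0\end{pmatrix},
\end{equation}
where
\[
\Theta(p,\omega)=(\db_Ap+\omega\psi,\ \del\omega+\psi^*p),\qquad
\Theta^*(\xi,\zeta)=(-\del_A\xi+\zeta\psi,\ -\db\zeta+\psi^*\xi).
\]

\subsection{A Poincar\'e Inequality}

\begin{prop}\label{disk}
Let $s\in(\frac12,1]$ and $n\ge1$. Every smooth $u$ on $\C$ supported in $\{\rho\le n\}$ satisfies
\[
\|(1+\rho)^{s-1}u\|\le C_s\,n^s\,\|\cN u\| ,
\]
with $C_s$ independent of $n$.
\end{prop}

\begin{proof}
Let $\beta>0$, and let $f$ be a Lipschitz function supported in the disk. Radial integration by parts gives $\beta\|\rho^{\beta-1}f\|^2\le\|\rho^{\beta-1}f\|\|\rho^\beta df\|$, and hence Hardy's inequality
\begin{equation}\label{hardy}
\|\rho^{\beta-1}f\|\le\beta^{-1}n^\beta\|df\| .
\end{equation}
Put $W=(K+\rho)^{s-1}$, where $K=1+4/\inf|\psi|$. Then $W\simeq(1+\rho)^{s-1}$ and $W\le1$. We treat $\Theta^*$ and $\Theta$ separately.

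\medskip
\noindent{\bf Step 1: The operator $\Theta^*$.} Since $\db_A\psi=0$, the cross terms cancel after integration by parts, leaving
\[
\|\Theta^*(\xi,\zeta)\|^2=\|\del_A\xi\|^2+\|\psi^*\xi\|^2+\|d\zeta\|^2+\|\zeta\psi\|^2 .
\]
Commuting derivatives gives $\|\del_A\xi\|^2=\|\nabla_A\xi\|^2-\int\Delta H\,(|\xi_1|^2-|\xi_2|^2)$. By \eqref{psi},
\[
2\Delta H\,(|\xi_1|^2-|\xi_2|^2)=(|\psi_1|^2-|\psi_2|^2)(|\xi_1|^2-|\xi_2|^2)
\le(|\psi_1||\xi_1|-|\psi_2||\xi_2|)^2\le|\psi^*\xi|^2 .
\]
Therefore $\|\Theta^*(\xi,\zeta)\|^2\ge\|\nabla_A\xi\|^2+\|d\zeta\|^2$. Kato's inequality and \eqref{hardy} with $\beta=s$ give $\|W(\xi,\zeta)\|\lesssim n^s\|\Theta^*(\xi,\zeta)\|$.

\medskip
\noindent{\bf Step 2: The operator $\Theta$ modulo complex gauge.} Let $(f,g)=\Theta(p,\omega)$. The infinitesimal complex gauge action is $\cG\eta=(\eta\psi,-\db\eta)$. Adding $\cG\eta$ to $(p,\omega)$ does not change $f$, and $g=\cG^*(p,\omega)$. Take $\eta=\psi^*p/|\psi|^2$, which is supported in the disk, and write
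\[
(p,\omega)=\cG\eta+(p',\omega'),\qquad\text{so that}\quad \psi^*p'=0,\quad f=\db_Ap'+\omega'\psi .
\]
The function $w=\det(\psi,p')$ satisfies $|w|=|\psi||p'|$ and $\db w=\det(\psi,f)$. Thus $\|dw\|=\|\db w\|\lesssim n^{1/2}\|f\|$, and \eqref{hardy} with $\beta=s-\frac12$ gives
\[
\|Wp'\|\lesssim\|\rho^{s-3/2}w\|\lesssim n^s\|f\| .
\]
Applying $\db$ to $\psi^*p'=0$ shows that $|\psi|^2\omega'=\psi^*f+(\del_A\psi)^*p'$. So $|\omega'|\lesssim|f|+|p'|$, and therefore $\|W(p',\omega')\|\lesssim n^s\|f\|$.

\medskip
\noindent{\bf Step 3: The gauge direction.} By the choice of $K$ we have $|d(W^2)|\le\frac12|\psi|W^2$, and so
\[
|\cG(W^2\eta)-W^2\cG\eta|\le\tfrac12W^2|\cG\eta| .
\]
Using also $|\eta|\lesssim|\cG\eta|$, we obtain
\begin{align*}
\tfrac12\|W\cG\eta\|^2\le\langle\cG(W^2\eta),\cG\eta\rangle_{L^2}
&=\langle W^2\eta,g\rangle_{L^2}-\langle\cG(W^2\eta),(p',\omega')\rangle_{L^2}\\
&\lesssim\|W\cG\eta\|\,\big(\|g\|+\|W(p',\omega')\|\big).
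\end{align*}
Together with Step 2, this gives $\|W(p,\omega)\|\lesssim n^s\|\Theta(p,\omega)\|$.
\end{proof}

\section{The Linearization}

Let $L$ be the linearization at the de-singularized configuration $(\Psi,A)$ on $Y$. With $R=\min(r_\delta,\lambda)$, define
\begin{equation}\label{norm}
\|u\|_{H^1_\nu}=\|R^\nu\nabla_Au\|+\|R^\nu Vu\|+\|R^{\nu-1}u\|,\qquad 0\le\nu\le\tfrac12 .
\end{equation}
On $N_{2\lambda}$ this is uniformly equivalent to the norm of \cite[Section 5.1]{P} formed with $\Psi$. The Kato and Sobolev inequalities on $Y$ give $\|u\|_{L^6}\lesssim\|u\|_{H^1_0}$. By \eqref{bounds}, Lemma \ref{weitz} holds on $Y$ with $w=1/R$. Applying it to $R^\nu u$ gives
\begin{equation}\label{garding}
\|u\|_{H^1_\nu}\lesssim\|R^\nu Lu\|+\|R^{\nu-1}u\| .
\end{equation}
It remains to control the last term. Throughout, $s\in(\frac12,1]$, and constants may depend on $s$.

\subsection{The Estimate on the Tube}

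\begin{lm}\label{tube}
If $u$ is supported in $N_{8\lambda}$, then $\|R^{s-1}u\|\lesssim\lambda^s\|Lu\|$.
\end{lm}
\begin{proof}
Identify forms with their components in the coframe $e^j$. Let $L^h=\sigma\del_t+\cN_t$ be the Euclidean linearization at $(\Psi^h,A^h)$. In the coordinate $z/\delta_t$, the operator $\cN_t$ is $\delta_t^{-1}\cN$. Apply Proposition \ref{disk} with $n=8\lambda/\delta_t$ and integrate over $t$. Since $R\simeq r+\delta_t$ on $N_{8\lambda}$,
\begin{equation}\label{slices}
\|R^{s-1}u\|\lesssim\lambda^s\|\cN_tu\|,\qquad\text{and in particular}\quad\|u\|\lesssim\e^{1/2}\|\cN_tu\| .
\end{equation}
It therefore suffices to prove $\|\cN_tu\|\lesssim\|Lu\|$.

Because $\sigma$ anti-commutes with $\cN_t$, we have $(L^h)^2=-\del_t^2+\cN_t^2+\sigma\dot\cN_t$. The $t$-derivative $\dot\cN_t$ has order zero, and is $O(m)=O(\e^{-3/4})$ by \eqref{hbounds}. Hence
\[
\|\cN_tu\|\lesssim\|L^hu\|+\e^{-3/8}\|u\| .
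\]
By \eqref{Dlocal} and its analogue for $\bd$, we have $|(L-L^h)u|\lesssim\lambda|\nabla_Au|+(1+|\Xi|)|u|$. Here $|\Xi|\lesssim\Lambda\e^{-1/4}$, and $\lambda\|\nabla_Au\|\lesssim\|Lu\|+\e^{-1/6}\|u\|$ by \eqref{garding}. Altogether,
\[
\|\cN_tu\|\lesssim\|Lu\|+\e^{-3/8}\|u\|\lesssim\|Lu\|+\e^{1/8}\|\cN_tu\|
\]
by \eqref{slices}, and the last term can be absorbed.
\end{proof}

\subsection{Varying the Background Connection}

We allow the connection on $E$ to be $B_0+\kappa b$, where
\[
b\in\Omega^1(\mathfrak{su}(E)),\qquad \kappa=\frac{1-\chi_{2\lambda}}{\lambda|\Psi|}.
\]
The function $\kappa$ vanishes on $N_{2\lambda}$ and is $O(\e^{1/4})$. The linearization in all the unknowns, and its adjoint, are
\[
\bL(q,b)=Lq+Ub,\qquad \bL^*u=(Lu,U^*u),\qquad\text{where}\quad Ub=(\kappa T'_\Psi b,0).
\]
Note that $|U|\lesssim1/\lambda$.

\begin{prop}\label{apriori}
Every $u\in L^{1,2}(Y)$ satisfies
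\[
\|u\|\lesssim\lambda\|\bL^*u\|,\qquad \|u\|_{H^1_\nu}\lesssim\delta^\nu\e^{-s/6}\|\bL^*u\| .
\]
\end{prop}
\begin{proof}
We may assume that $u$ is smooth. Let $Y'=Y-N_{4\lambda}$, where $R=\lambda$. Lemma \ref{tube}, applied to $\chi_{4\lambda}u$, gives
\begin{equation}\label{inner}
\|R^{s-1}u\|\lesssim\lambda^s\big(\|Lu\|+\lambda^{-1}\|u\|_{L^2(Y')}\big).
\end{equation}
Lemma \ref{span} applies to $\Psi_0$. By \eqref{close} its conclusion persists for $\Psi$ on $Y'$, where $|\Psi|\gtrsim\e^{-3/4}$. Thus $|u|\lesssim\lambda|U^*u|+\e^{3/4}|Vu|$ on $Y'$. By \eqref{garding} we have $\|Vu\|\lesssim\|Lu\|+\e^{-2/3}\|u\|$, so
\begin{equation}\label{outer}
\|u\|_{L^2(Y')}\lesssim\lambda\|\bL^*u\|+\e^{1/12}\|u\| .
\end{equation}
Insert this into \eqref{inner} with $s=1$ and absorb the last term. This proves the first estimate.

Now \eqref{inner} and \eqref{outer} give $\|R^{s-1}u\|\lesssim\lambda^s\|\bL^*u\|$ for every $s$. Since $\delta\le R\le\lambda$ and $\nu\le s$, both terms on the right of \eqref{garding} are at most a multiple of $\delta^\nu(\lambda/\delta)^s\|\bL^*u\|$. Finally, $\lambda/\delta\simeq\e^{-1/6}$.
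\end{proof}

\begin{thm}\label{inverse}
The operator $\bL$ has a right inverse $P:L^2(Y)\to L^{1,2}(Y)$ such that $Pf=(q,b)$ satisfies
\[
\|Pf\|\lesssim\e^{1/2}\|f\|,\qquad \|q\|_{H^1_\nu}\lesssim\delta^\nu\e^{-s/6}\|f\|,\qquad
\|Pf\|_{L^4}\lesssim\e^{1/24}\|f\|
\]
for all $\nu\in[0,\frac12]$ and $s\in(\frac12,1]$.
\end{thm}
\begin{proof}
The operator $\bL\bL^*=L^2+UU^*$ is elliptic and self-adjoint on the closed manifold $Y$. It is injective by Proposition \ref{apriori}, and hence invertible. Put $u=(\bL\bL^*)^{-1}f$ and $Pf=\bL^*u$. Then
\[
\|Pf\|^2=\langle f,u\rangle_{L^2}\lesssim\lambda\|f\|\|Pf\| ,
\]
which is the first bound. Since $|U|\lesssim1/\lambda$, it follows that $\bL^*q=(f-Ub,U^*q)$ has norm $O(\|f\|)$. Proposition \ref{apriori}, applied to $q$, now gives the second bound.

For the third, take $\nu=0$ and $s=\frac23$. Then $\|q\|_{L^6}\lesssim\e^{-1/9}\|f\|$. Likewise $b=U^*u$ satisfies
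\[
\|b\|_{L^6}\lesssim\lambda^{-1}\|u\|_{H^1_0}\lesssim\lambda^{-1}\e^{-1/9}\|Pf\|\lesssim\e^{-1/9}\|f\| .
\]
By H\"older's inequality, $\|Pf\|_{L^4}\le\|Pf\|^{1/4}\|Pf\|_{L^6}^{3/4}\lesssim\e^{1/8-1/12}\|f\|$.
\end{proof}

\section{The Contraction Argument}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
For $q=(\ph,a)$, consider the equation on $Y$
\begin{equation}\label{nonlinear}
\err+\bL(q,b)+Q(q,b)=0,\qquad Q(q,b)=\big(\gamma(a)\ph+\kappa\gamma(b)\ph,\ \tfrac12\mu(\ph,\ph)\big).
\end{equation}
Its $0$-form component is a gauge condition. The other components say that $(\Psi+\ph,A+a_1,a_0)$ solves \eqref{ext} for the background connection $B_0+\kappa b$.

Substituting $(q,b)=Pf$ turns \eqref{nonlinear} into $f=-\err-Q(Pf)$. The map $Q$ is quadratic with bounded coefficients, so Theorem \ref{inverse} gives
\[
\|Q(Pf)-Q(Pf')\|\lesssim\e^{1/12}(\|f\|+\|f'\|)\,\|f-f'\| .
\]
By Lemma \ref{error}, $\|\err\|\le C\Lambda^4$. Since $\e^{1/12}\Lambda^4\to0$, the map $f\mapsto-\err-Q(Pf)$ is a contraction of the ball of radius $2C\Lambda^4$ in $L^2$. Its fixed point gives a solution of \eqref{nonlinear} with
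\begin{equation}\label{size}
\|q\|\lesssim\e^{1/2}\Lambda^4,\qquad \|q\|_{L^4}\lesssim\e^{1/24}\Lambda^4,\qquad
\|q\|_{H^1_\nu}\lesssim\delta^\nu\e^{-s/6}\Lambda^4 .
\end{equation}

To see that it is smooth, note that $u=(\bL\bL^*)^{-1}f\in L^{2,2}$ solves $\bL\bL^*u=-\err-Q(\bL^*u)$. The right side lies in $L^3$, so $u\in L^{2,3}$. The right side then lies in $L^p$ for all finite $p$, and the usual bootstrapping applies.

Since $\|\ph\|<\|\Psi\|$, Lemma \ref{a0} shows that $a_0=0$. As $\kappa=0$ on $N_{2\lambda}$, the pair
\[
(\Phi_\e,A_\e)=\big(\e(\Psi+\ph),\,A+a_1\big)
\]
satisfies (ii).

For (iii), take the smooth section $\chi_{\lambda/4}(\Psi+\ph)+(1-\chi_{\lambda/4})\Psi_0$. Its $L^2$ distance from $\Psi_0$ is at most $\|\Psi-\Psi_0\|+\|\ph\|$, which is $O(1)$ by \eqref{close} and \eqref{size}. Finally, $\|\Psi_0\|=1/\e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conv}]
Part (i) follows from \eqref{close} and Lemma \ref{decay} below. The first claim of (ii) is \eqref{size} with $s$ close to $\frac12$. The second follows, because on $K_\e$ we have $R\simeq r$, while $\Psi-\Psi_0$ and its derivative are smaller than any power of $\e$. For (iii), the $dx\wedge dy$ component of $F_A$ is $i\delta_t^{-2}(\Delta H)(z/\delta_t)$, so $\|F_A\|_{L^2(N_\lambda)}\gtrsim\delta^{-1}$. On the other hand, $\|da_1\|\lesssim\|q\|_{H^1_0}=o(\delta^{-1})$.
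\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Extend $f\in L^2(N_{2\lambda})$ by zero, and let $P_1f$ be the restriction to $N_{2\lambda}$ of the first component of $Pf$. Since $U=0$ there, $LP_1=1$. The operator $L_\e-L$ has order zero, and its coefficients are bounded in $L^4$ by \eqref{close} and \eqref{size}. Hence $\|L_\e P_1f-f\|\lesssim\e^{1/24}\|f\|$, and we may set $P_\e=P_1(L_\e P_1)^{-1}$. By Theorem \ref{inverse},
\[
\|P_\e f\|_{H^1_\nu}\lesssim\delta^\nu\e^{-s/6}\|f\|\le\e^{-s/6}\|r_\delta^\nu f\| .
\]
Take $s$ close to $\frac12$.
\end{proof}

\appendix
\section{Appendix: Exponential Convergence}

\begin{lm}\label{decay}
The solution $q=(\ph,a)$ of \eqref{nonlinear} satisfies $|(\ph^{\mathrm{Im}},a)|\lesssim\delta^{-1}e^{-c\tau}$ where $c_0\delta\le r\le\lambda$.
\end{lm}
\begin{proof}
Let $L_0$ be the linearization at $(\Psi_0,A_0)$, let $\Pi$ be the projection $(\ph,a)\mapsto(\ph^{\mathrm{Im}},a)$, and put $v=\Pi q$. The image of $T_{\Psi_0}$ is $\SIm$. Hence $\Pi$ commutes with $L_0$, and the potential $V_0$ of $L_0$ satisfies $|V_0u|=|\Psi_0||u|$ when $u=\Pi u$. Since $\mu$ vanishes on $\SRe$, we also have $|Q(q,0)|\lesssim|q||v|$.

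Fix a point $y$ in the stated region, and let $r,m,\tau$ denote the values at $y$. The ball $B$ of radius $r/2$ about $y$ lies in $N_{2\lambda}$, so on $B$
\[
L_0v=-\Pi\big(\err+Q(q,0)+(L-L_0)q\big).
\]
Multiply lengths by $m$, and divide $q$, $v$ and $L_0$ by $m$. Then $B$ has radius $\varrho\simeq\tau\gtrsim1$, and $L_0$ has bounded coefficients. Since $m\ge1/\delta$, Lemma \ref{error}, \eqref{close} and \eqref{size} give, in the new scale,
\begin{equation}\label{scaled}
|L_0v|\lesssim|q||v|+g,\qquad g=e^{-c\tau}(1+|q|),\qquad
\|q\|_{L^6(B)}\lesssim\delta^{1/2}\e^{-1/9}\Lambda^4\to0 .
\end{equation}
In particular, $\|v\|_{L^2(B)}\lesssim\varrho$ and $\|g\|_{L^2(B)}\lesssim\varrho^{3/2}e^{-c\tau}$.

We claim that $\|v\|_{L^2(B')}\lesssim e^{-c\tau}$ on the concentric ball $B'$ of radius $\varrho/2$. This is clear for bounded $\varrho$, so let $\varrho$ be large. For $u=\Pi u$ vanishing on $\del B$, Lemma \ref{weitz} with $w=1/r$ rescales to
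\[
\|u\|_{L^{1,2}}\lesssim\|L_0u\|+\varrho^{-1}\|u\| ,
\]
and the last term can be absorbed. Take $u=\phi v$, where $\phi=e^{\beta(\varrho-\operatorname{dist}(y,\cdot))}-1$ and $0<\beta<1$. Since $|d\phi|\le\beta(\phi+1)$, \eqref{scaled} gives
\[
\|\phi v\|_{L^{1,2}}\lesssim\beta\|\phi v\|+\|q\|_{L^6}\|\phi v\|_{L^3}+\|v\|+e^{\beta\varrho}\|g\| ,
\]
with all norms taken on $B$. For a small fixed $\beta$, the first two terms can be absorbed and the last two are $O(\varrho)$. As $\phi\ge e^{\beta\varrho/2}-1$ on $B'$, the claim follows.

Finally, apply interior $L^p$ estimates to \eqref{scaled} on balls of fixed size about $y$. There $\|q\|_{L^6}\le1$ and $\|g\|_{L^6}\lesssim e^{-c\tau}$. The H\"older and Sobolev inequalities then improve the bound $O(e^{-c\tau})$ on $v$ successively from $L^2$ to $L^3$, $L^6$, $L^{12}$ and $C^0$. In the original scale this reads $|v(y)|\lesssim me^{-c\tau}$. Since $m\simeq\delta^{-1}\tau^{1/3}$, the lemma follows after decreasing $c$.
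\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{DW} A. Doan and T. Walpuski, \emph{Deformation theory of the blown-up Seiberg-Witten equation in dimension three}, Selecta Math. (N.S.) \textbf{26} (2020).

\bibitem{DWExistence} A. Doan and T. Walpuski, \emph{On the existence of harmonic $\Z_2$ spinors}, J. Differential Geom. \textbf{117} (2021).

\bibitem{HW} A. Haydys and T. Walpuski, \emph{A compactness theorem for the Seiberg-Witten equation with multiple spinors in dimension three}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{Hormander} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965).

\bibitem{Mazzeo} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991).

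\bibitem{MSWW} R. Mazzeo, J. Swoboda, H. Weiss and F. Witt, \emph{Ends of the moduli space of Higgs bundles}, Duke Math. J. \textbf{165} (2016); arXiv:1405.5765.

\bibitem{P} G. J. Parker, \emph{Concentrating local solutions of the two-spinor Seiberg-Witten equations on 3-manifolds}, arXiv:2210.08148.

\bibitem{PDirac} G. J. Parker, \emph{Concentrating Dirac operators and generalized Seiberg-Witten equations}, arXiv:2307.00694.

\bibitem{PGluing} G. J. Parker, \emph{Gluing $\Z_2$-harmonic spinors and Seiberg-Witten monopoles on 3-manifolds}, arXiv:2402.03682.

\bibitem{TaubesYM} C. H. Taubes, \emph{Self-dual Yang-Mills connections on non-self-dual 4-manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem{TaubesGr} C. H. Taubes, \emph{$\mathrm{Gr}\Rightarrow\mathrm{SW}$: from pseudo-holomorphic curves to Seiberg-Witten solutions}, J. Differential Geom. \textbf{51} (1999).

\bibitem{TaubesPSL} C. H. Taubes, \emph{$\mathrm{PSL}(2;\C)$ connections on 3-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. \textbf{1} (2013).

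\end{thebibliography}}

\end{document}
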